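\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\ddt}{\tfrac{{\rm d}}{{\rm d}t}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ricg}{\operatorname{Ric}^{\gamma}}
\newcommand{\scalar}{\operatorname{sc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Minimal compatible metrics on nilpotent Lie groups]{Minimal compatible metrics on nilpotent Lie groups:
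an elementary proof of their characterization and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nilpotent Lie group carrying a left invariant geometric structure, for instance a symplectic, complex or
hypercomplex one. By a theorem of J. Lauret, the compatible metrics which minimize the normalized invariant Ricci
curvature are the solitons of the invariant Ricci flow, are described by an algebraic equation, and are unique up to
isometry and scaling. We give a short proof which uses only the polar decomposition of a matrix and first
derivatives. Minimality and uniqueness come out together from one extremal argument on a compact set, and neither
geometric invariant theory nor the structure of isometry groups is needed. We also show, by a symplectic example,
that minimality has to be understood up to scaling.
\end{abstract}

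\maketitle

\section{Introduction}\label{intro}

A left invariant geometric structure on a nilpotent Lie group is compatible with many Riemannian metrics. In
\cite{L02} (see also \cite{L06}), J. Lauret singled out a class of them by three equivalent properties, and showed
that this class has essentially at most one element. His proof rests on a theorem of real geometric invariant
theory. Our purpose is to prove the result from scratch by elementary means.

\subsection{Minimal metrics and solitons}\label{defs}
Let $N$ be a simply connected nilpotent Lie group of dimension $n$, with Lie algebra $\ngo$ and bracket $\mu$. We
assume $\mu\ne 0$, since on an abelian group all left invariant metrics are flat and mutually isometric. A {\it
geometric structure} is given by a tensor, or a set of tensors, $\gamma$ on $\ngo$. No integrability is required.
Let $G_{\gamma}\subset\Gl(\ngo)$ be the stabilizer of $\gamma$, and let $\cca$ be the set of {\it compatible} inner
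products, viewed as left invariant metrics. We use only the following two properties, which belong to the setting of
\cite[Sections 2 and 3.2]{L02}: for any $\ip\in\cca$,
\begin{itemize}
\item[(C1)] $\cca=\{\la g\cdot,g\cdot\ra:g\in G_{\gamma}\}$;
\item[(C2)] $G_{\gamma}$ is closed under the transposition $g\mapsto g^T$ defined by $\ip$.
\end{itemize}
They hold for symplectic, complex and hypercomplex structures, integrable or not, and for $\gamma=0$.

Take a metric in $\RR_{>0}\cca$. Its {\it invariant Ricci operator} $\Ricg$ is the orthogonal projection of its
Ricci operator, relative to $\tr(AB)$, onto the space of symmetric maps $A$ with $A.\gamma=0$. Its scalar curvature
$\scalar$ is negative, and we put
$$
F=\frac{\tr(\Ricg)^2}{\scalar^2}.
$$
A compatible metric is {\it minimal} if it minimizes $F$ on $\cca$. As $F$ is scale invariant, this means that it has
the least $\tr(\Ricg)^2$ once all compatible metrics are scaled to the same scalar curvature (see Section
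\ref{normint}). It is an {\it invariant Ricci soliton} if the solution starting from it of the ordinary differential
equation
\begin{equation}\label{flow}
\ddt\ip_t=\pm\left(\la\Ricg_t\cdot,\cdot\ra_t-\frac{\tr(\Ricg_t)^2}{\scalar_t}\,\ip_t\right)
\end{equation}
on $\RR_{>0}\cca$ has the form $\varphi_t^*\ip_0$ for a one-parameter group $\varphi_t$ of diffeomorphisms of $N$.
Either sign may be chosen, and the $\varphi_t$ need not preserve $\gamma$.

\begin{theorem}\label{main}\cite[Theorem 1.1]{L02}
For a metric $\ip\in\cca$, each of the following properties implies the other two:
\begin{itemize}
\item[(i)] it is minimal;
\item[(ii)] it is an invariant Ricci soliton;
\item[(iii)] its invariant Ricci operator lies in $\RR I+\Der(\ngo)$.
\end{itemize}
Moreover, if $\ip,\ip'\in\cca$ both have these properties, then $\ip'=r^2\la\varphi\cdot,\varphi\cdot\ra$ for some
$r>0$ and $\varphi\in\Aut(\ngo)$ with $r\varphi\in G_{\gamma}$. In particular, the two metrics are isometric up to
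scaling.
\end{theorem}

\subsection{Earlier proofs and the moment map}
The difficult assertions are that (iii) implies (i), and the uniqueness. In \cite{L02}, $\Ricg$ is identified with a
moment map, and both are deduced from A. Marian's real version \cite{Mrn} of a theorem of F. Kirwan \cite{Krw} and
L. Ness \cite{Nss}. (E. Fern\'andez-Culma \cite{FC} reports an error in the proof in \cite{Mrn}.) P. Heinzner,
G. Schwarz and H. St\"otzel \cite{HSS} proved the real theorem by way of a stratification, and C. B\"ohm and
R. Lafuente \cite{BL} gave a self-contained treatment based on parabolic subgroups and the Kempf-Ness theorem.

A differential geometric route is presented by V. Georgoulas, J. Robbin and D. Salamon \cite[Chapter 6]{GRS} for
complex groups; see L. Biliotti and O. Windare \cite{BW} for real ones. In \cite{GRS}, minimality is derived from the
moment-weight inequality, which concerns the behavior of an orbit at infinity. Uniqueness is a separate step, and
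one of its proofs, due to E. Calabi and X. Chen \cite{CC}, follows the distance between two gradient flow lines.
That proof is the closest to ours among those we know.

The implication from (ii) to (iii) is obtained in \cite{L02} from another outside result, E. Wilson's description of
the isometries of nilmanifolds \cite{Wls}.

\subsection{An extremal argument}
Suppose that $\ip$ satisfies (iii). We minimize $F$ on a closed ball of compatible metrics centered at $\ip$, and
among the metrics equivalent to a minimizer we take one nearest to the center. Two first variations show that, along
the segment from the center to this point, the derivative of $|\scalar|$ is zero at the beginning and nonpositive at
the end. But $|\scalar|$ is a positive combination of exponentials along the segment, and this forces the two ends to
be isometric. Minimality and uniqueness follow at once (Proposition \ref{key}). No parabolic subgroup,
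stratification, gradient flow or limit at infinity appears in the argument.

To see that (ii) implies (iii), we observe that along a soliton the value of $F$ is a root of a fixed quadratic
polynomial, and hence is constant (Proposition \ref{soliton}). This replaces Wilson's theorem.

The remaining ingredients are known, and we include their short proofs. Varying the bracket instead of the metric,
identity (\ref{moment}) and the implication from (iii) to (ii) are taken from \cite{L02}. Lemma \ref{dF} is the
usual gradient formula \cite{Krw,Nss}; for its relation to the Ricci flow when $\gamma=0$, see \cite{L11}. The
convexity of the norm along one-parameter groups goes back to G. Kempf and L. Ness \cite{KN}. Choosing a
representative by minimizing over automorphisms is a device familiar from the work of S. Bando and T. Mabuchi
\cite{BM}.

\subsection{On the normalization}\label{normint}
The definition of minimality in \cite{L02} is worded as a comparison among the elements of $\cca$ with equal scalar
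curvature. It is then identified with minimizing $F$, which is the property that the proof there deals with. The two
formulations agree when $\cca$ is closed under scaling, as in the complex and hypercomplex cases. In general the
competitors must be allowed to be rescaled, because otherwise (i) does not imply (iii), even for symplectic
structures in dimension $6$. We show this in Section \ref{symp}, which is not used in the proof of Theorem
\ref{main}.

\section{Compatible metrics and Lie brackets}\label{brackets}

Fix any $\ip\in\cca$. We write $G=G_{\gamma}$, $K$ for the compact group of orthogonal maps in $G$, and $\pg$ for
the space of symmetric maps $A$ with $A.\gamma=0$. Then
\begin{equation}\label{polar}
G=K\exp(\pg).
\end{equation}
Indeed, if $g=ke^A$ is the polar decomposition of $g\in G$, then $e^{2A}=g^Tg$ fixes $\gamma$ by (C2). Since $A$
acts diagonalizably on tensors, with real eigenvalues, we get $A.\gamma=0$, and so $k\in K$.

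Let $V=\Lambda^2\ngo^*\otimes\ngo$. The group $\Gl(\ngo)$ and its Lie algebra act on $V$ by
$$
g.\lambda=g\lambda(g^{-1}\cdot,g^{-1}\cdot),\qquad
A.\lambda=A\lambda(\cdot,\cdot)-\lambda(A\cdot,\cdot)-\lambda(\cdot,A\cdot).
$$
Thus $I.\lambda=-\lambda$, and $A$ is a derivation of $\lambda$ exactly when $A.\lambda=0$. We give $V$ the
$K$-invariant inner product with $\|\lambda\|^2=\sum_{ijk}(c_{ij}^k)^2$, where $c_{ij}^k=\la\lambda(X_i,X_j),X_k\ra$
for an orthonormal basis $\{X_i\}$.

Let $A$ be symmetric and choose the basis so that $AX_i=a_iX_i$. Then $A$ multiplies $c_{ij}^k$ by $a_k-a_i-a_j$, so
it acts symmetrically on $V$. If $\lambda$ is a nilpotent Lie bracket, formula (\ref{ricci}) in the Appendix gives
\begin{equation}\label{trace}
\tr(\Ric_{\lambda}A)=\tfrac14\sum_{ijk}(a_k-a_i-a_j)(c_{ij}^k)^2=\tfrac14\la A.\lambda,\lambda\ra,
\qquad \scalar_{\lambda}=-\tfrac14\|\lambda\|^2,
\end{equation}
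where the curvatures are those of $(\ngo,\lambda,\ip)$.

For any nonzero $\lambda\in V$, define $M_{\lambda}\in\pg$ by
\begin{equation}\label{moment}
\tr(M_{\lambda}A)=\frac{\la A.\lambda,\lambda\ra}{\|\lambda\|^2}\qquad\forall A\in\pg,
\end{equation}
and put
$$
F(\lambda)=\tr M_{\lambda}^2,\qquad D_{\lambda}=M_{\lambda}+F(\lambda)I.
$$
The function $F$ is invariant under $K$ and under scaling. By (\ref{trace}),
$M_{\lambda}=\Ricg_{\lambda}/|\scalar_{\lambda}|$ for nilpotent Lie brackets.

If $g\in\RR_{>0}G$, then $g$ normalizes $G$ and is an isometric isomorphism from $(\ngo,\mu,\la g\cdot,g\cdot\ra)$
onto $(\ngo,g.\mu,\ip)$. Hence the metric $\la g\cdot,g\cdot\ra$ on $N$ has
\begin{equation}\label{dict}
\scalar=-\tfrac14\|g.\mu\|^2,\qquad \Ricg=|\scalar|\,g^{-1}M_{g.\mu}\,g,\qquad F=F(g.\mu).
\end{equation}
In particular, by (C1), $\ip$ is minimal if and only if $\mu$ minimizes $F$ on $G.\mu$.

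\begin{lemma}\label{dF}
Let $0\ne\lambda\in V$.
\begin{itemize}
\item[(a)] $M_{\lambda}\in\RR I+\Der(\lambda)$ if and only if $D_{\lambda}.\lambda=0$. In that case
$e^{tM_{\lambda}}.\lambda=e^{tF(\lambda)}\lambda$ for all $t$.
\item[(b)] $\ddt\big|_0F(e^{tM_{\lambda}}.\lambda)=4\|D_{\lambda}.\lambda\|^2/\|\lambda\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $M=M_{\lambda}$. By (\ref{moment}) with $A=M$, the vector $D_{\lambda}.\lambda=M.\lambda-F(\lambda)\lambda$ is
the component of $M.\lambda$ orthogonal to $\lambda$. This proves (a), as $M\in\RR I+\Der(\lambda)$ means that
$M.\lambda\in\RR\lambda$. For $\lambda_t=e^{tM}.\lambda$ we have
$$
\ddt\big|_0F(\lambda_t)=2\,\ddt\big|_0\tr(M_{\lambda_t}M)
=2\,\ddt\big|_0\frac{\la M.\lambda_t,\lambda_t\ra}{\|\lambda_t\|^2}
=4\left(\frac{\|M.\lambda\|^2}{\|\lambda\|^2}-F(\lambda)^2\right),
$$
which is (b).
\end{proof}

Condition (iii) for $\ip$ therefore reads $D_{\mu}.\mu=0$.

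\section{Invariant Ricci solitons}\label{solitons}

By (C1) and (\ref{polar}), $\RR_{>0}\cca$ is the submanifold $\{\la e^A\cdot,e^A\cdot\ra:A\in\pg+\RR I\}$ of the space
of inner products. Writing $F_t$ for the value of $F$ at $\ip_t$, equation (\ref{flow}) becomes
\begin{equation}\label{flow2}
\ddt\ip_t=\pm|\scalar_t|\,\la D_t\cdot,\cdot\ra_t,\qquad D_t=\frac{\Ricg_t}{|\scalar_t|}+F_tI.
\end{equation}

\begin{proposition}\label{soliton}
The metric $\ip$ is an invariant Ricci soliton if and only if $D_{\mu}.\mu=0$.
\end{proposition}

\begin{proof}
Let $\kappa=\pm\frac12|\scalar_{\mu}|$, with the sign of (\ref{flow}), and $\psi_t=e^{\kappa tD_{\mu}}\in\RR_{>0}G$.

If $D_{\mu}.\mu=0$, then $\psi_t$ is a one-parameter group of automorphisms of $\ngo$, and so of $N$. By
(\ref{dict}), the metrics $\ip_t=\la\psi_t\cdot,\psi_t\cdot\ra$ have $\scalar_t=\scalar_{\mu}$ and
$D_t=\psi_t^{-1}D_{\mu}\psi_t=D_{\mu}$. Their derivative is $2\kappa\la D_{\mu}\cdot,\cdot\ra_t$, so they solve
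(\ref{flow2}).

Conversely, let $\ip_t=\varphi_t^*\ip$ solve (\ref{flow2}), where $\varphi_t$ is a one-parameter group of
diffeomorphisms. Then $\scalar_t$ is constant. Differentiating $\ip_{t+s}=\varphi_t^*\ip_s$ at $s=0$, we see that
$\varphi_t$ pulls back both the metric and its velocity at time $0$ to those at time $t$. Hence $D_t$ is conjugate to
$D_0=D_{\mu}$, and
$$
F_t=\tr(D_t-F_tI)^2=\tr D_{\mu}^2-2F_t\tr D_{\mu}+nF_t^2.
$$
So the continuous function $F_t$ takes at most two values, and is constant. The curves $\ip_t$ and
$\la\psi_t\cdot,\psi_t\cdot\ra$ have the same position and velocity at $t=0$. By (\ref{dict}), scale invariance and
Lemma \ref{dF}, (b),
$$
0=\ddt\big|_0F_t=\ddt\big|_0F(e^{\kappa tM_{\mu}}.\mu)=4\kappa\,\|D_{\mu}.\mu\|^2/\|\mu\|^2.
$$
As $\kappa\ne0$, we conclude that $D_{\mu}.\mu=0$.
\end{proof}

\section{Minimal metrics and their uniqueness}\label{minimal}

We measure the size of $g\in\Gl(\ngo)$, with polar decomposition $g=ke^A$, by the smooth function
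$$
\rho(g)=\tr A^2=\tfrac14\tr(\log g^Tg)^2.
$$

\begin{lemma}\label{drho}
If $A$ and $B$ are symmetric, then
$$
\ddt\big|_0\rho(e^Ae^{tB})=\ddt\big|_0\rho(e^{tB}e^A)=2\tr(AB).
$$
\end{lemma}

\begin{proof}
The two curves are transposes of each other, and $\rho(g^T)=\rho(g)$ because $gg^T$ and $g^Tg$ are conjugate. So we
treat only the first one. We have $\rho(e^Ae^{tB})=\tr A_t^2$, where
$$
e^{2A_t}=e^{tB}e^{2A}e^{tB},\qquad A_0=A.
$$
Differentiate this equation at $t=0$, multiply by $C=Ae^{-2A}$ and take traces. The right side gives $2\tr(AB)$.
Since $C$ commutes with $A$, we have $\tr(C\,\ddt|_0A_t^m)=m\tr(CA^{m-1}A_0')$ for all $m\geq1$. Summing the
exponential series, the left side gives $2\tr(Ce^{2A}A_0')=2\tr(AA_0')=\ddt|_0\tr A_t^2$.
\end{proof}

\begin{proposition}\label{key}
Assume that $D_{\mu}.\mu=0$. Then $F(g.\mu)\geq F(\mu)$ for all $g\in G$, and equality holds only if
$g.\mu\in\RR_{>0}K.\mu$.
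\end{proposition}

\begin{proof}
By (\ref{polar}), the sets $G_R=\{g\in G:\rho(g)\leq R\}$, $R>0$, are compact, and they exhaust $G$. Since $F$ is
constant on $\RR_{>0}K.\mu$, it is enough to prove that every minimum point $\lambda$ of $F$ on $G_R.\mu$ lies in
$\RR_{>0}K.\mu$.

The set $\{g\in G_R:g.\mu\in\RR_{>0}K.\lambda\}$ is compact, nonempty and invariant under left multiplication by $K$.
So $\rho$ attains its minimum on it at some $e^A$ with $A\in\pg$. We may replace $\lambda$ by $e^A.\mu$, as this
changes neither $F(\lambda)$ nor $\RR_{>0}K.\lambda$. Our two choices then give, for $g\in G$:
\begin{equation}\label{star}
\mbox{if}\quad F(g.\mu)<F(\lambda)\quad\mbox{or}\quad g.\mu\in\RR_{>0}\lambda,\qquad\mbox{then}\quad
\rho(g)\geq\rho(e^A).
\end{equation}

First take $g=e^Ae^{tM_{\mu}}$. By Lemma \ref{dF}, (a), we have $g.\mu\in\RR_{>0}\lambda$ for all $t\in\RR$. Thus
(\ref{star}) and Lemma \ref{drho} yield
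$$
\tr(M_{\mu}A)=0.
$$
Next take $g=e^{-tM_{\lambda}}e^A$ with $t>0$ small, so that $g.\mu=e^{-tM_{\lambda}}.\lambda$. By Lemma \ref{dF},
$F(g.\mu)<F(\lambda)$ if $D_{\lambda}.\lambda\ne0$, and $g.\mu\in\RR_{>0}\lambda$ if $D_{\lambda}.\lambda=0$. In both
cases (\ref{star}) applies, and Lemma \ref{drho} yields
$$
\tr(M_{\lambda}A)\leq0.
$$
By (\ref{moment}), we have obtained $\la A.\mu,\mu\ra=0$ and $\la A.\lambda,\lambda\ra\leq0$. Decompose
$\mu=\sum_a\mu_a$ orthogonally, with $A.\mu_a=a\mu_a$. Then $\lambda=\sum_ae^a\mu_a$ and
$$
0\geq\la A.\lambda,\lambda\ra-\la A.\mu,\mu\ra=\sum_a a(e^{2a}-1)\|\mu_a\|^2.
$$
Since $a(e^{2a}-1)>0$ for $a\ne0$, only $\mu_0$ can be nonzero, and therefore $\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the given metric as the fixed inner product of Section \ref{brackets}, so that (iii) means $D_{\mu}.\mu=0$. This
is equivalent to (ii) by Proposition \ref{soliton}, follows from (i) by Lemma \ref{dF}, (b), and implies (i) by
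Proposition \ref{key}.

If $\ip$ and $\ip'=\la g\cdot,g\cdot\ra$, $g\in G$, are both minimal, then $F(g.\mu)=F(\mu)$. By Proposition
\ref{key}, $g.\mu=r^{-1}k.\mu$ for some $r>0$ and $k\in K$. The map $\varphi=r^{-1}k^{-1}g$ satisfies
$\varphi.\mu=\mu$, $r\varphi\in G$ and $\ip'=r^2\la\varphi\cdot,\varphi\cdot\ra$. It integrates to an automorphism of
$N$, which is the required isometry up to scaling.
\end{proof}

\begin{remark}
{\rm Proposition \ref{key} does not use that $\mu$ is a Lie bracket. Read $M_{\lambda}.\lambda-F(\lambda)\lambda$ in
place of $D_{\lambda}.\lambda$. The proof then applies to any closed matrix group $G=K\exp(\pg)$, and to any finite
dimensional representation in which $K$ acts orthogonally and $\pg$ symmetrically. So it also proves the theorem of
Kirwan and Ness on critical points in an orbit for such representations.}
\end{remark}

\section{Symplectic structures and the normalization}\label{symp}

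Call $\ip\in\cca$ {\it weakly minimal} if it minimizes $\tr(\Ricg)^2$ among those elements of $\cca$ itself which
have the same scalar curvature. This is the literal wording of \cite[Definition 2.2]{L02}. By (\ref{dict}), it says
that $\mu$ minimizes $F$ on $\{\lambda\in G.\mu:\|\lambda\|=\|\mu\|\}$. Every minimal metric is weakly minimal.

\begin{proposition}\label{weak}
Assume that $I.\gamma=0$, or that $(N,\gamma)$ has a minimal metric with $\Ricg\ne0$. Then every weakly minimal
metric is minimal.
\end{proposition}

\begin{proof}
The orbit $G.\mu$ contains a ray $\RR_{>0}\lambda$, by the action of $e^{tI}$ in the first case and by Lemma
\ref{dF}, (a) in the second. It is therefore invariant under positive scalars, and every value of $F$ on $G.\mu$ is
taken at a point of norm $\|\mu\|$.
\end{proof}

The first assumption covers $\gamma=0$ and all almost complex and almost hypercomplex structures. The next example
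shows that some assumption is necessary.

\begin{example}
{\rm We find a $6$-dimensional symplectic nilpotent Lie group with a weakly minimal metric which does not satisfy
(iii). Let $\{X_1,\dots,X_6\}$ be an orthonormal basis, with dual basis $\{\alpha_i\}$, and let
$$
\gamma=\omega=\alpha_1\wedge\alpha_6-\alpha_2\wedge\alpha_5+\alpha_3\wedge\alpha_4.
$$
Denote by $\nu(a,b,p,q)$ the bracket whose nonzero products are
$$
\begin{array}{lll}
{[X_1,X_2]}=aX_3, & [X_1,X_3]=bX_4-qX_5, & [X_1,X_4]=aX_5,\\
{[X_1,X_5]}=pX_6, & [X_2,X_3]=qX_6. &
\end{array}
$$
It is a nilpotent Lie bracket for which $\omega$ is closed; only the triples $(X_1,X_2,X_3)$ and $(X_1,X_2,X_4)$ need
to be checked. Put $\mu=\nu(1,1,1,1)$ and $Z=\overline{G.\mu}\setminus\{0\}$. All the elements of $Z$ are nilpotent
Lie brackets for which $\omega$ is closed. We claim that
\begin{equation}\label{inf}
\inf\nolimits_Z F=\tfrac{7}{10},\quad\mbox{and the infimum is not attained}.
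\end{equation}

Let $S$ be the group of lower triangular matrices in $G$ with positive diagonal, which is necessarily of the form
$(t_1,t_2,t_3,t_3^{-1},t_2^{-1},t_1^{-1})$. As $G=KS$ (see the Appendix), we have
$\overline{G.\mu}=K.\overline{S.\mu}$. A bracket in $S.\mu$ has $c_{ij}^k=0$ for $k<i+j$, its part with $k=i+j$ is
$\nu(a,b,p,0)$, and $c_{23}^6=q$, where
$$
a=\frac{t_3}{t_1t_2},\qquad b=\frac{1}{t_1t_3^2},\qquad p=\frac{t_2}{t_1^2},\qquad q=\frac{1}{t_1t_2t_3}.
$$
Hence every $\lambda\in\overline{S.\mu}$ has the same shape, with $p^2q^7=a^5b^6$.

The map $H=\diag(-5,-3,-1,1,3,5)\in\pg$ has $\tr H^2=70$ and multiplies $c_{ij}^k$ by $7+2(k-i-j)$. So for
$0\ne\lambda\in\overline{S.\mu}$ we get $\tr(M_{\lambda}H)\geq7$, and $F(\lambda)\geq\frac7{10}$ by the
Cauchy-Schwarz inequality. Equality would force $M_{\lambda}=\frac1{10}H$ and $\lambda=\nu(a,b,p,0)$, with $ab=0$
because $q=0$. But then (\ref{moment}), applied to $\diag(0,1,0,0,-1,0)$ and $\diag(0,0,1,-1,0,0)$, would give
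$p^2<2a^2$ and $a^2<b^2$, contradicting $ab=0$. Thus $F>\frac7{10}$ on $Z$.

The diagonal elements of $S$ take $\mu$ to $\nu(a,b,p,q)$, where $a,b,p>0$ are arbitrary and $p^2q^7=a^5b^6$. For
$(a,b,p)=(\sqrt3\,s,2s,s^{3/2})$, $q$ is a constant times $s^{8/7}$, so $s^{-1}\nu(a,b,p,q)$ tends to
$\nu(\sqrt3,2,0,0)$ as $s\to0$. This limit has
$$
\Ric=\tfrac12\diag(-10,-3,-1,1,3,0),\qquad\Ricg=\tfrac12H,\qquad\scalar=-5,
$$
and hence $F=\frac7{10}$. This proves (\ref{inf}).

Now let $m>\frac7{10}$ be the minimum of $F$ on the compact set of points of $Z$ of norm $\|\mu\|$. By (\ref{inf}),
some other sphere about the origin contains a point of $Z$ with $F<m$. Let $\lambda$ minimize $F$ on the intersection
of $Z$ with that sphere. As $G.\lambda\subset Z$, the metric $\ip$ is weakly minimal for the symplectic nilpotent Lie
group defined by $(\lambda,\omega)$. If it satisfied (iii), then Lemma \ref{dF}, (a) and $F(\lambda)>0$ would give
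$\RR_{>0}\lambda\subset Z$. There would then be a point of $Z$ of norm $\|\mu\|$ with $F<m$, which is impossible.}
\end{example}

\section{Appendix}\label{app}

We state here the three standard facts used without proof.

The Ricci operator of a nilpotent Lie group with bracket $\lambda$ and left invariant metric $\ip$ satisfies
\begin{equation}\label{ricci}
\la\Ric_{\lambda}X,X\ra=-\tfrac12\sum_{ij}\la\lambda(X,X_i),X_j\ra^2+\tfrac14\sum_{ij}\la\lambda(X_i,X_j),X\ra^2
\end{equation}
for any orthonormal basis $\{X_i\}$ (see \cite[7.38, 7.39]{Bss}).

The exponential map is a diffeomorphism from the symmetric matrices onto the positive definite ones. Consequently,
every invertible matrix $g$ is uniquely a product $ke^A$ with $k$ orthogonal and $A$ symmetric, and $A$ depends
smoothly on $g$.

Only the example in Section \ref{symp} uses the Iwasawa decomposition \cite[Theorem 6.46]{Knp}. In the basis chosen
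there, it says that every symplectic matrix is the product of an orthogonal symplectic matrix and a lower triangular
symplectic matrix with positive diagonal.

\end{document}
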